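\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[The joint free boundary in a tumor growth model]{A short proof of the regularity of the joint free boundary in a tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Ara\'ujo, Teymurazyan and Urbano on a parabolic model of tumor growth: backward in time from a regular point, the joint free boundary coincides with the nutrient interface, and it is $C^{1,\sigma}$ in space and $C^{0,1/2}$ in time. The proof uses one comparison lemma and classical interior theory for linear parabolic equations. It quotes no free boundary regularity theorem and needs neither uniqueness nor classification of blow-ups. We also obtain a H\"older continuous time derivative for the interface, and show that the coincidence can fail forward in time.
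\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns nonnegative solutions of the system
\begin{equation}\label{system}
\left\{
\begin{array}{rcl}
\Delta u-u_t&=&v^\gamma\\
\Delta v-v_t&=&v^\theta,
\end{array}
\right.
\qquad \gamma,\theta\in(0,1),
\end{equation}
proposed by Ara\'ujo, Teymurazyan and Urbano \cite{ATU26} as a prototype for a tumor that consumes a nutrient. Here $v$ is the nutrient concentration and $1-u$ is the cell density. There are three interfaces, all defined through backward parabolic cylinders: the \textit{saturation interface} $\Gamma_u$, the \textit{nutrient interface} $\Gamma_v$, and the \textit{joint free boundary} $\Gamma$. A point of $\Gamma$ is \textit{regular} if some blow-up of $u$, or of $v$, is a half-space solution.

The main result of that paper, \cite[Theorem 7.4]{ATU26}, says that every regular point $z_0$ has a backward neighborhood in which
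\begin{equation}\label{coincidence}
\{v=0\}\cap Q_{r_0}^-(z_0)\subset\{u=0\}
\qquad\text{and}\qquad
\Gamma\cap Q_{r_0}^-(z_0)=\Gamma_v\cap Q_{r_0}^-(z_0),
\end{equation}
and in which $\Gamma$ is $C^{1,\sigma}$ in space and $C^{0,1/2}$ in time. Its proof depends on the theory of Aleksanyan, Fotouhi, Shahgholian and Weiss \cite{AFSW22}, which is based on monotonicity formulas and an epiperimetric inequality (see also \cite{W00} for the scalar equation). That theory supplies uniqueness of the nutrient blow-up and a graph representation of $\Gamma_v$, and both are already used for \eqref{coincidence}. They are combined with optimal growth and nondegeneracy estimates and with a barrier argument.

We prove the theorem without these ingredients. Our starting point is that $v_t$ is continuous, so that blow-ups of $v$ converge together with all their first derivatives in space \emph{and time}. A comparison lemma then shows that, at one sufficiently small scale, $v$ is monotone in a wide cone of space-time directions. Every zero of $v$ is therefore the vertex of a convex cone in which $u$ is caloric, and \eqref{coincidence} follows from the maximum principle in these cones.

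The regularity of $\Gamma$ could then be quoted from \cite{AFSW22}, as in \cite{ATU26}. However, the same comparison lemma gives it directly, and in a stronger form: $\Gamma$ lies on a graph $x_n=f(x',t)$ with
$$
D_{x'}f,\ \partial_tf\in C^{\sigma,\sigma/2}.
$$

The tools have well-known antecedents. The comparison lemma is a parabolic form of Caffarelli's improvement of monotonicity for the obstacle problem \cite{C98}. Its closest relative is \cite[Lemmas 2.1 and 2.2]{WY22}, which treats elliptic equations of Alt--Phillips type \cite{AP86}. Space-time cones of monotonicity were used for the parabolic obstacle problem in \cite{CPS04}. Estimating quotients of derivatives to pass from Lipschitz to $C^{1,\sigma}$ boundaries goes back to \cite{AC85}, and deriving such estimates from an almost positivity property is the approach of \cite{DS22}. Finally, the use of a quadratic barrier for $u$ in the depleted region is taken from \cite{ATU26}.

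Section \ref{s2} fixes the notation and lists the linear facts we use. Section \ref{s3} contains the comparison lemma and the cone of monotonicity. Section \ref{s4} proves the coincidence. Section \ref{s5} proves the regularity and the main result, Theorem \ref{main}.

\section{Preliminaries}\label{s2}

In this section, we recall the setting of \cite{ATU26} and reduce its two notions of regular point to one.

\subsection*{The parabolic setting}
Let $n\ge2$ and $H:=\Delta-\partial_t$. For $z_0=(x_0,t_0)$, put
$$
Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2),\qquad
Q_r^-(z_0):=B_r(x_0)\times(t_0-r^2,t_0],
$$
omitting the center when it is the origin. For continuous $w\ge0$, the set $\partial^-\{w>0\}$ consists of the zeros $z$ of $w$ such that $Q_r^-(z)$ meets $\{w>0\}$ for all small $r>0$. Then
$$
\Gamma_u:=\partial^-\{u>0\},\qquad
\Gamma_v:=\partial^-\{v>0\},\qquad
\Gamma:=\partial^-\{u+v>0\}.
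$$
We treat time as one more tangential variable. Thus, we set $y:=(x',t)$, where $x=(x',x_n)$, and also write points as $z=(y,x_n)$. The gradients in $x$, in $y$ and in $z$ are denoted by $D$, $\nabla_y$ and $\nabla$. The norm $|\cdot|$ is always Euclidean.

\subsection*{Weak solutions and linear theory}
We consider bounded weak solutions $u,v\ge0$ of \eqref{system} in $Q_1$. By the interior $L^p$ and Schauder estimates, they belong to $C^{2+a,1+a/2}_{\rm loc}$ for some $a>0$, with local bounds for $v$ that depend only on $\sup v$. Moreover, $v$ is smooth in $\{v>0\}$. In particular, $\nabla u=0$ on $\{u=0\}$ and $\nabla v=0$ on $\{v=0\}$. Besides these estimates and the weak maximum principle, we use three classical facts about a function $w\ge0$ of class $C^{2,1}$ (see \cite{L96}).

\begin{itemize}
\item \emph{Strong maximum principle.} If $Hw=0$ in a convex open set $G\subset\R^{n+1}$ and $w(\bar x,\bar t)=0$ at a point of $G$, then $w=0$ in $G\cap\{t\le\bar t\}$.
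\item \emph{Harnack inequality.} If $Hw=cw$ in $Q_{2\rho}(x,t)$, for a function $0\le c\le\rho^{-2}$, then $w(\bar x,t-\rho^2)\le C(n)\,w(x,t)$ whenever $|\bar x-x|\le\rho$.
\item \emph{Local maximum principle.} If $Hw\ge0$ in $Q_{2R}$ and $p>0$, then $\sup_{Q_R}w^p\le C(n,p,R)\int_{Q_{2R}}w^p$.
\end{itemize}

\subsection*{Scaling and regular points}
Set
$$
\beta:=\frac2{1-\theta}>2,\qquad \alpha:=2+\gamma\beta,\qquad c_\beta:=[\beta(\beta-1)]^{\frac1{\theta-1}}.
$$
The system is invariant under the rescaling
$$
u_{r,z_0}(x,t):=r^{-\alpha}u(x_0+rx,t_0+r^2t),\qquad
v_{r,z_0}(x,t):=r^{-\beta}v(x_0+rx,t_0+r^2t).
$$

\begin{definition}[{\cite[Definitions 6.1 and 6.2]{ATU26}}]
A point $z_0\in\Gamma_v$ belongs to $\mathcal R_v$ if $v_{r_j,z_0}\to c_\beta(x\cdot\nu)_+^\beta$ locally uniformly in $\R^{n+1}$, for some unit vector $\nu$ and some $r_j\downarrow0$. A point $z_0\in\Gamma_u$ belongs to $\mathcal R_u$ if $u_{r_j,z_0}\to A(x\cdot\nu)_+^\alpha$ in the same sense, for some $A>0$.
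\end{definition}

The regular set of \cite{ATU26} is $\mathcal R=\mathcal R_u=\Gamma\cap\mathcal R_v$. We do not use this equality. We work at points of $\Gamma\cap\mathcal R_v$, and the next lemma shows that this covers both descriptions.

\begin{lemma}\label{reduction}
$\mathcal R_u\subset\Gamma\cap\mathcal R_v$.
\end{lemma}

\begin{proof}
Let $z_0\in\mathcal R_u$, and let $u_j,v_j$ be the corresponding rescalings. The nonnegative functions $v_j^\gamma=Hu_j$ converge in distributions to $A\alpha(\alpha-1)(x\cdot\nu)_+^{\gamma\beta}$, so they are bounded in $L^1_{\rm loc}$. By the local maximum principle, the $v_j$ are locally uniformly bounded. A subsequence therefore converges locally uniformly to a solution of $Hv=v^\theta$. This limit must be $c(x\cdot\nu)_+^\beta$ with $c>0$, and the equation forces $c=c_\beta$. Finally, $u(z_0)=0$, $v(z_0)=\lim r_j^\beta v_j(0)=0$, and $v(x_0+r_j\nu,t_0)>0$ for large $j$. Hence $z_0\in\Gamma\cap\Gamma_v$.
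\end{proof}

\section{Monotonicity and consequences}\label{s3}

This section involves only the nutrient, that is, a solution $v\ge0$ of $Hv=v^\theta$.

\subsection*{A comparison lemma}
In $\{v>0\}$, the linearized operator $L:=H-\theta v^{\theta-1}$ satisfies
$$
Lv=(1-\theta)v^\theta\qquad\text{and}\qquad L(\xi\cdot\nabla v)=0\quad\text{for all }\xi\in\R^{n+1}.
$$

\begin{lemma}\label{comparison}
There exists $\varepsilon=\varepsilon(n,\theta)>0$ with the following property. Let $v$ be a solution in $Q_R$, $R\ge1$. Let $w\in C(Q_R)$ vanish on $\{v=0\}$, be smooth in $\{v>0\}$, and satisfy $Lw\le0$ wherever $w<v$. Then
$$
w\ge v-\varepsilon\ \text{ in }Q_R\qquad\Longrightarrow\qquad w\ge v\ \text{ in }Q_{R-1/2}.
$$
In particular, this holds for $w=\xi\cdot\nabla v$, with any $\xi\in\R^{n+1}$.
\end{lemma}

\begin{proof}
Put $m:=[\beta(n+\beta)]^{\frac1{\theta-1}}$ and $\varepsilon:=2^{-\beta}m$. Fix $\bar z\in Q_{R-1/2}$. On $\overline{Q_{1/2}^-(\bar z)}\subset Q_R$, let $s:=|x-\bar x|^2+\bar t-t$ and $\psi:=ms^{\beta/2}$. Since $\beta-2=\theta\beta>0$, the function $\psi$ is $C^{2,1}$ and
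$$
H\psi=m\beta s^{\frac\beta2-1}\Big(n+\frac12+(\beta-2)\frac{|x-\bar x|^2}{s}\Big)\le\psi^\theta.
$$
The function $h:=w-v+\psi$ is nonnegative on $\{v=0\}$ and on the parabolic boundary, where $\psi\ge\varepsilon$. At a negative minimum of $h$ we would thus have $v>0$, $w<v$ and $Lh>0$. But at such a point
$$
Lh\le\psi^\theta-(1-\theta)v^\theta-\theta v^{\theta-1}\psi\le0,
$$
because the concave function $\tau\mapsto\tau^\theta$ lies below its tangent at $\tau=v$. Hence $h(\bar z)\ge0$, which is the claim.
\end{proof}

\subsection*{The cone of monotonicity}
From now on, $V:=c_\beta(x_n)_+^\beta$.

\begin{proposition}\label{monotone}
If solutions $v_j$ converge to $V$ locally uniformly in $\R^{n+1}$, then for large $j$ the function $v=v_j$ satisfies, in $Q_{3/2}$,
\begin{equation}\label{cone}
n|\nabla_yv|\le\partial_nv.
\end{equation}
\end{proposition}

\begin{proof}
By the interior estimates, $\nabla v_j\to\nabla V$ uniformly in $Q_2$. There, $\nabla_yV=0$ and $\partial_nV\ge V$, since $x_n<\beta$. So, for large $j$ and all unit vectors $\zeta\in\R^n$,
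$$
w:=\partial_nv_j-n\,\zeta\cdot\nabla_yv_j\ge v_j-\varepsilon\quad\text{in }Q_2.
$$
Lemma \ref{comparison} gives $w\ge0$ in $Q_{3/2}$.
\end{proof}

Suppose that \eqref{cone} holds in $Q_R$. Then $v$ is nondecreasing in every direction of the cone $\mathcal C:=\{|y|<nx_n\}$. Consequently, for $z\in Q_R$,
\begin{equation}\label{zerocone}
v(z)=0\qquad\Longrightarrow\qquad v=0\ \text{ in the convex open set }\ G(z):=(z-\mathcal C)\cap Q_R.
\end{equation}

\begin{corollary}\label{graph}
If \eqref{cone} holds in $Q_R$, $R\ge1$, and $0\in\Gamma_v$, then $v>0$ in $\mathcal C\cap Q_R$. Moreover, in $\{|y|<\frac12,\ |x_n|<\frac12\}$ we have
$$
\{v>0\}=\{x_n>f(y)\}\qquad\text{and}\qquad\Gamma_v=\{x_n=f(y)\},
$$
where $f$ is $\frac1n$-Lipschitz and $f(0)=0$.
\end{corollary}

\begin{proof}
If $v$ vanished at some $z\in\mathcal C$, it would vanish in the neighborhood $G(z)$ of the origin, contrary to $0\in\Gamma_v$. Thus $v>0$ for $x_n>|y|/n$, while $v=0$ for $x_n<-|y|/n$. Monotonicity in $x_n$ now defines $f$. Each point of its graph is a limit of points of $\{v>0\}$ with the same time coordinate. It therefore lies in $\Gamma_v$, and it cannot lie in $G(z)$ for another point $z$ of the graph. The latter statement is the Lipschitz bound. Points below the graph are then interior to $\{v=0\}$, so they are not in $\Gamma_v$.
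\end{proof}

\section{Coincidence of the free boundaries}\label{s4}

We now bring in the first equation. By \eqref{zerocone}, $u$ is caloric in $G(z)$ for every zero $z$ of $v$.

\begin{proposition}\label{coupling}
Let $(u,v)\ge0$ solve \eqref{system} and satisfy \eqref{cone} in $Q_1$. If $u(0)=v(0)=0$, then
$$
\{v=0\}\cap Q_{1/4}^-\subset\{u=0\}\qquad\text{and}\qquad\Gamma\cap Q_{1/4}^-=\Gamma_v\cap Q_{1/4}^-.
$$
\end{proposition}

\begin{proof}
\textsc{Step 1.} The origin is an interior minimum of $u$, so $D^2u(0)\ge0$ and $\Delta u(0)=u_t(0)+v(0)^\gamma=0$. Hence $D^2u(0)=0$, and
\begin{equation}\label{littleo}
u(x,0)=o(|x|^2).
\end{equation}

\medskip

\textsc{Step 2.} We claim that $u$ has zeros in $G(0)$ arbitrarily close to the origin. Consider the caloric polynomial $\omega:=nx_n^2-|x'|^2+2t$ and the compact sets
$$
K_\rho:=\{\omega\ge0,\ -\rho\le x_n\le0,\ t\le0\}.
$$
On $K_\rho$ we have $|x'|^2+2|t|\le nx_n^2$, so these sets shrink to the origin as $\rho\to0$. For small $\rho$ it follows that $|y|\le\sqrt n\,|x_n|$ on $K_\rho$, and so $K_\rho\setminus\{0\}\subset G(0)$.

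The parabolic boundary of $K_\rho$ consists of the face $x_n=-\rho$ and of points where $\omega=0$. If $u$ had no zero on that face, then $u\ge\delta\omega$ would hold on the parabolic boundary for some $\delta>0$, and hence in $K_\rho$. This would give $u(-he_n,0)\ge\delta nh^2$ for $0<h<\rho$, contradicting \eqref{littleo}.

\medskip

\textsc{Step 3.} By Step 2 and the strong maximum principle, $u=0$ in $G(0)\cap\{t<0\}$. By continuity, $u$ vanishes at the point $P$ with $y=0$ and $x_n=-\frac12$.

Let $z=(y,x_n)\in Q_{1/4}^-$ be any zero of $v$. Since $|y|<\frac12<n(x_n+\frac12)$, we have $P\in G(z)$. The strong maximum principle gives $u=0$ in $G(z)\cap\{t\le0\}$. As $z$ is in the closure of this set, $u(z)=0$.

Thus, $u+v$ and $v$ have the same zeros in $Q_{1/4}^-$. Small backward cylinders centered in $Q_{1/4}^-$ stay in $Q_{1/4}^-$, so $\Gamma$ and $\Gamma_v$ agree there.
\end{proof}

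\section{Regularity of the joint free boundary}\label{s5}

It remains to improve the Lipschitz graph of Corollary \ref{graph}. The two lemmas below, both applications of Lemma \ref{comparison}, take the place of the regularity theory of \cite{AFSW22}.

\subsection*{Scale invariant gradient bounds}
As in Modica's estimate \cite{M85}, we compare the gradient with the first integral of the one-dimensional equation. Set
$$
F(\tau):=\Big(\frac{2\tau^{1+\theta}}{1+\theta}\Big)^{1/2}\qquad\text{and}\qquad g:=\Big(\frac v{c_\beta}\Big)^{1/\beta}.
$$
Then $\partial_nV=F(V)$, and in $\{v>0\}$ we have $F(v)=\beta v/g$ and $\nabla v=F(v)\nabla g$. Since $F F'=\tau^\theta$, a direct computation gives
\begin{equation}\label{LF}
L\big(F(v)\big)=F''(v)\big(|Dv|^2-F(v)^2\big),\qquad\text{where }F''<0.
\end{equation}

\begin{lemma}\label{gradient}
In the setting of Proposition \ref{monotone}, for large $j$ the function $v=v_j$ satisfies, in $Q_1$,
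\begin{equation}\label{bounds}
\tfrac14F(v)\le\partial_nv\le2F(v).
\end{equation}
\end{lemma}

\begin{proof}
For large $j$, in $Q_{3/2}$ we have $g\le\beta$, hence $v\le F(v)$, and also $|Dv|\le2\partial_nv$ by \eqref{cone}. Let
$$
w_1:=2F(v)-\partial_nv\qquad\text{and}\qquad w_2:=4\partial_nv-F(v).
$$
Where $w_1<v$, we have $|Dv|\ge\partial_nv>F(v)$, so $Lw_1\le0$ by \eqref{LF}. Where $w_2<v$, we have $|Dv|\le2\partial_nv<F(v)$, so $Lw_2\le0$. As $j\to\infty$, $w_1$ and $w_2$ tend uniformly to $F(V)$ and $3F(V)$, both of which are at least $V$. Lemma \ref{comparison} with $R=\frac32$ gives $w_1,w_2\ge0$ in $Q_1$.
\end{proof}

In terms of $g$, \eqref{bounds} says that $\frac14\le\partial_ng\le2$ in $\{v>0\}$. In particular, $g$ is $3$-Lipschitz in any cylinder where \eqref{cone} and \eqref{bounds} hold.

\subsection*{Decay of oscillation}
In the rest of the section, $c$ and $C$ are positive constants that depend only on $n$ and $\theta$.

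\begin{lemma}\label{oscillation}
There exists $\eta=\eta(n,\theta)\in(0,\frac12]$ with the following property. Let $v$ be a solution satisfying \eqref{cone} and \eqref{bounds} in $Q_4$, with $0\in\Gamma_v$. If $\xi\in\R^{n+1}$ and $w:=\xi\cdot\nabla v$ satisfies $0\le w\le\partial_nv$ in $Q_4$, then
$$
w\ge\eta\,\partial_nv\ \text{ in }Q_{1/2}\qquad\text{or}\qquad w\le(1-\eta)\,\partial_nv\ \text{ in }Q_{1/2}.
$$
\end{lemma}

\begin{proof}
\textsc{Step 1.} Let $Z$ be the point with $x=3e_n$ and $t=-2$. By Corollary \ref{graph}, $v(se_n,-2)>0$ for $1<s\le3$. Hence $g(Z)\ge\frac12$, and so $\partial_nv(Z)\ge c$. Replacing $w$ with $\partial_nv-w$ if necessary, we may assume $w(Z)\ge c/2$. We prove the first alternative.

\medskip

\textsc{Step 2.} Let $z\in Q_1$ satisfy $v(z)\ge\varepsilon/2$. Since $Z-z\in\mathcal C$, we have $v\ge\varepsilon/2$ on the segment from $Z$ to $z$. As $g$ is $3$-Lipschitz, the coefficient $\theta v^{\theta-1}$ of $L$ is at most $C$ in a $c$-neighborhood of this segment. Along the segment, time increases by an amount between $1$ and $3$, and $x$ moves by at most $4$. Divide it into $N$ equal parts, with $N=N(n,\theta)$ large, and apply the Harnack inequality to each part. This gives
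$$
w\ge c_1(n,\theta)>0\quad\text{in }Q_1\cap\{v\ge\varepsilon/2\}.
$$

\medskip

\textsc{Step 3.} Since $g(0)=0$, both $v$ and $\partial_nv$ are bounded in $Q_1$ by some $M=M(n,\theta)$. By Step 2 and $w\ge0$, we have $Mw/c_1\ge v-\varepsilon/2$ throughout $Q_1$. Therefore
$$
\frac M{c_1}\,w-\frac{\varepsilon}{2M}\,\partial_nv\ge v-\varepsilon\quad\text{in }Q_1.
$$
The left-hand side is a directional derivative of $v$, so it is nonnegative in $Q_{1/2}$ by Lemma \ref{comparison}. Take $\eta:=\min\{\frac12,\ \varepsilon c_1/(2M^2)\}$.
\end{proof}

\subsection*{The main theorem}
We can now prove \cite[Theorem 7.4]{ATU26}, with improved regularity in time.

\begin{theorem}\label{main}
Let $(u,v)\ge0$ be a bounded solution of \eqref{system} in $Q_1$, and let $z_0\in\mathcal R_u$ or $z_0\in\Gamma\cap\mathcal R_v$. Then there exists $r_0>0$ such that
$$
\{v=0\}\cap Q_{r_0}^-(z_0)\subset\{u=0\}
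\qquad\text{and}\qquad
\Gamma\cap Q_{r_0}^-(z_0)=\Gamma_v\cap Q_{r_0}^-(z_0).
$$
Moreover, after a rotation in space,
$$
\Gamma\cap Q_{r_0}^-(z_0)=\{x_n=f(x',t)\}\cap Q_{r_0}^-(z_0),
$$
where $f\in C^1$ and $D_{x'}f,\partial_tf\in C^{\sigma,\sigma/2}$, for some $\sigma=\sigma(n,\theta)\in(0,1)$. In particular, the joint free boundary is $C^{1,\sigma}$ in space and $C^{0,1/2}$ in time.
\end{theorem}

\begin{proof}
\textsc{Step 1.} By Lemma \ref{reduction}, $z_0\in\Gamma\cap\mathcal R_v$ in either case. Rotate so that $\nu=e_n$, and replace $(u,v)$ with $(u_{r_j,z_0},v_{r_j,z_0})$ for one large $j$. By Proposition \ref{monotone} and Lemma \ref{gradient}, \eqref{cone} and \eqref{bounds} hold in $Q_1$. Proposition \ref{coupling} and Corollary \ref{graph} now give the coincidence and the graph representation, with $r_0=r_j/4$ and with $f$ Lipschitz.

\medskip

\textsc{Step 2.} Fix a unit vector $\zeta\in\R^n$ and a point $\bar z\in\Gamma_v\cap Q_{1/2}$. For $0<r\le\frac14$, let $a_r$ and $b_r$ be the infimum and the supremum of
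$$
\frac{\zeta\cdot\nabla_yv}{\partial_nv}\quad\text{over }Q_r(\bar z)\cap\{v>0\}.
$$
By \eqref{cone}, $b_r-a_r\le1$. The function $v_{r/4,\bar z}$ satisfies \eqref{cone} and \eqref{bounds} in $Q_4$, because this rescaling multiplies $Dv$ and $F(v)$ by the same factor, and $v_t$ by a smaller one. If $a_r<b_r$, we apply Lemma \ref{oscillation} to it, with $w$ the corresponding rescaling of $(\zeta\cdot\nabla_yv-a_r\partial_nv)/(b_r-a_r)$. This yields
$$
b_{r/8}-a_{r/8}\le(1-\eta)(b_r-a_r),
$$
which is trivial if $a_r=b_r$. Hence $b_r-a_r\le Cr^\sigma$, where $8^{-\sigma}=1-\eta$.

\medskip

\textsc{Step 3.} Write $Q'_\rho$ for the two-sided parabolic cylinders in the variable $y$. Let $\bar y\in Q'_{1/4}$ and $r\le\frac14$. By the Lipschitz bound, $\bar z:=(\bar y,f(\bar y))$ lies in $Q_{1/2}$, and the graph of $f$ over $Q'_{r/2}(\bar y)$ lies in $Q_r(\bar z)$. In that cylinder, $v$ is nonincreasing in the directions $(\zeta,-b_r)$ and $(-\zeta,a_r)$. Moving from a point of the graph in either direction, we stay in $\{v=0\}$. So, for $y\in Q'_{r/2}(\bar y)$ and small $s>0$,
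$$
f(y+s\zeta)\ge f(y)-sb_r\qquad\text{and}\qquad f(y-s\zeta)\ge f(y)+sa_r.
$$
Thus $-b_r\le\zeta\cdot\nabla_yf\le-a_r$ almost everywhere in $Q'_{r/2}(\bar y)$. The essential oscillation of $\nabla_yf$ on every such cylinder is therefore at most $Cr^\sigma$. It follows that $f\in C^1$ and $\nabla_yf\in C^{\sigma,\sigma/2}(Q'_{1/4})$.
\end{proof}

\begin{remark}
Whether the coincidence extends to two-sided cylinders is left undecided in \cite[Remark 7.5]{ATU26}. In general it does not. Let $\Phi$ be the heat kernel, extended by zero for $t\le0$. The pair
$$
u=\frac{c_\beta^\gamma}{\alpha(\alpha-1)}(x_n)_+^\alpha+\Phi(x-2e_n,t),\qquad v=c_\beta(x_n)_+^\beta,
$$
is a bounded solution of \eqref{system} in $Q_1$, and $0\in\Gamma\cap\mathcal R_v$. For $t>0$ we have $u>0$, so $\Gamma$ has no points there, whereas $\Gamma_v=\{x_n=0\}$ at all times.
\end{remark}

\end{document}
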